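\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\fgr}{\textup{FG}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prob}[theorem]{Problem}

\title{The Identity Correspondence Problem \\ with Four Pairs and its Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Identity Correspondence Problem (ICP) asks whether a finite set of pairs of words over a group alphabet generates the identity pair. Bell and Potapov proved it undecidable for $48$ pairs. We determine the exact threshold: ICP is undecidable for four pairs, three of which can be fixed, and it is decidable for three pairs. The same threshold holds for deciding whether the pairs generate a group. In the second part of the paper we show that the Identity Problem and the Group Problem are undecidable for three $4\times4$ integer matrices of determinant one, improving the bound of eight due to Ko, Niskanen and Potapov. We also show that two matrices suffice in some larger fixed dimension. \\

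{\bf Keywords:} Identity Problem, Group Problem, Free Groups, Matrix Semigroups, Undecidability.
\end{abstract}

\section{Introduction}

Once a problem about finitely many words or matrices is known to be undecidable, it is natural to ask how many of them are needed. For Post's Correspondence Problem (PCP), two pairs are decidable \cite{EKR82}. Neary proved five pairs undecidable \cite{Ne15}, and Halava and Salo have recently lowered this to four \cite{HS26}.

The Identity Correspondence Problem was introduced by Bell and Potapov \cite{BP10}. It asks whether a finitely generated subsemigroup of a direct product of two free groups contains the identity. They showed that it is undecidable for $48$ pairs of words. They deduced the undecidability, for $48$ integer matrices of dimension four, of the \emph{Identity Problem} (does the generated semigroup contain the identity matrix?) and the \emph{Group Problem} (is that semigroup a group?).

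Ko, Niskanen and Potapov \cite{KNP18} reduced the number of matrices to eight. They start from Neary's five pairs and use anti-diagonal blocks as well as diagonal ones. This is the best bound that we know of; see \cite{Do23} for a survey of the area. Undecidability in groups with few relators is studied in \cite{KLR26,TR26}, but we shall not need a small presentation or a small PCP instance.

In this paper we prove that ICP is undecidable for four pairs and decidable for three (Theorem~\ref{main}). Undecidability holds for instances of the form
$$
(a,a),\qquad (b,b),\qquad (a^{-3}b^{-1}a^{-6},\,a^{-6}b^{-1}a^{-3}),\qquad \pi_4,
$$
in which only $\pi_4$ varies. In the second part we show that the Identity and Group Problems are undecidable for three matrices in $\textup{SL}(4,\Z)$, two of which are fixed (Theorem~\ref{three}). They are also undecidable for two matrices in $\textup{SL}(d,\Z)$, for some fixed $d$ (Theorem~\ref{two}).

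Several ideas come from earlier work. Comparing the two components of a product modulo a normal subgroup goes back to Mikhailova \cite{Mi58}. One long object that contains every instruction, with the unwanted ones removed by small fillers, appears in Ollinger's tilings \cite{Ol09}, and a related device appears in \cite{Ne15}. Repeating an encoding to defeat accidental cancellation is the method of \cite{BP10}, and saving generators with an anti-diagonal matrix is that of \cite{KNP18}. Lemma~\ref{overlap} is a small cancellation argument of a standard kind, and Theorem~\ref{two} adapts the wreath product embedding of Neumann and Neumann \cite{NN59}.

\section{Identity Correspondence Problem}

{\bf Notation:} We write $\fgr(X)$ for the free group on $X$, $F$ for $\fgr(\{a,b\})$, and $1$ for the identity of any group. A \emph{subsequence} of a word is obtained by deleting some of its letters. Products of generators of a semigroup are nonempty.

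\begin{prob} ICP$(m)$ -- Given at most $m$ elements of $F\times F$, determine whether some product of them equals $(1,1)$.
\end{prob}

We reduce from the following theorem of Novikov and Boone; see \cite[Section~IV.7]{LS77}.

\begin{theorem}
There is a finitely presented group $G_0$ in which it is undecidable whether a given word $u$ represents $1$.
\end{theorem}

The reduction has three stages. We first describe length-preserving rules which can run in a closed loop when $u=1$. We then pack all the rules into a single word over an infinite alphabet of \emph{tokens}, so that the position at which this word is placed selects a rule. Finally we encode this word as one pair, with three further pairs to move around and delete unwanted tokens.

\begin{lemma}\label{central}
Let $v$ have infinite order in a group $G_1$, let $G=G_1*\langle\tau\rangle$ with $\tau$ of infinite order, and let $w=v\tau v^{-1}\tau^{-1}$. There is a homomorphism $\theta$ defined on $G$ such that $\theta(w)$ has infinite order and is central in $\theta(G)$.
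\end{lemma}
\begin{proof}
Let $G_1$ act on the additive group $\Z^{G_1}$ of all functions $G_1\to\Z$ by $(gf)(x)=f(xg)$. Working on each coset $x\langle v\rangle$ separately, choose $f$ with $f(xv)=f(x)+1$ for all $x$. Map $G$ to $\Z^{G_1}\rtimes G_1$ by the identity on $G_1$ and $\tau\mapsto f$. Then $w$ maps to the constant function with value one.
\end{proof}

Given $u$, put $G_1=G_0*\fgr(\{z\})$ and $v=uzu^{-1}z^{-1}$, and define $G$ and $w$ as in the lemma. If $u=1$ in $G_0$, then $w=1$ in $G$. Otherwise $v$ has infinite order, so $\theta$ exists.

\medskip\noindent{\bf The rules.}
Take a finite monoid presentation of $G$, and add a symbol for the identity and for each prefix of $w$ and of each relator. This gives a finite set $\Lambda$ of \emph{labels}, containing symbols $1$ and $w$, and a finite list of relations $\lambda\mu=\nu$ with $\lambda,\mu,\nu\in\Lambda$. The list includes $1\lambda=\lambda$ and $\lambda1=\lambda$, and it presents $G$ as a semigroup.

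A \emph{move} replaces a word of two labels by itself, or replaces one of $\lambda\mu$ and $\nu1$ by the other, for a listed relation $\lambda\mu=\nu$. Moves preserve the value in $G$, and they allow the label $1$ to pass any other label.

\begin{lemma}\label{moves}
If $u=1$ in $G_0$, there are $p\geq1$, an even $q\geq2$, and maps $\omega_2,\ldots,\omega_{p+2}:\Z/2q\to\Lambda$ with the following properties. The map $\omega_2$ takes the value $w$ at even and $1$ at odd positions, and $\omega_{p+2}$ is constantly $1$. For $2\leq h\leq p+1$ and every $i$,
$$
\omega_h(2i+h)\,\omega_h(2i+h+1)\ \to\ \omega_{h+1}(2i+h)\,\omega_{h+1}(2i+h+1)
$$
is a move.
\end{lemma}
\begin{proof}
Choose an even $q$ that bounds the lengths of the words in a derivation of $1$ from $w$. In the word $(w1)^q$, collect $q-1$ labels $1$ behind an occurrence of $w$. Using them as padding, follow the derivation and turn this $w$ into $1$. Repeat for the other occurrences. Perform these moves one at a time, inserting an idle step whenever the parity of the position is wrong.
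\end{proof}

A \emph{kind} is a pair $(j,i)$ consisting of a \emph{type} $j\in\{1,\ldots,6\}$ and a \emph{colour} $i\in\Z/2$. Let $C$ be the set of kinds. A \emph{letter} is a tuple $(j,i,\pm,\lambda)$ consisting of a kind, a sign and a label. Let $E$ be the set of letters.

A \emph{rule} $s$ of kind $(j,i)$ has two inputs, $x_s=(j,i,-,\alpha)$ and $y_s=(j,i,+,\beta)$. It has two outputs, each a letter with a \emph{shift}:
$$
\begin{array}{llll}
\text{first output:} & (j',i+1,+,\beta') & \text{with shift } -1 & \text{if } j>1,\\
 & (1,i+1,-,\beta') & \text{with shift } 0 & \text{if } j=1;\\
\text{second output:} & (j'',i,-,\alpha') & \text{with shift } +1 & \text{if } j<6,\\
 & (6,i+1,+,\alpha') & \text{with shift } 0 & \text{if } j=6.
\end{array}
$$
Here $j'=j-1$ and $j''=j+1$, except that for $j\in\{2,5\}$ either or both of them may also equal $j$. The labels are subject to the following conditions:
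\begin{itemize}
\item if $j\in\{1,4\}$, then $\alpha=\beta=\beta'=1$ and $\alpha'=w$;
\item if $j\in\{2,5\}$, then $\alpha\beta'\to\beta\alpha'$ is a move;
\item if $j\in\{3,6\}$, then all four labels are $1$.
\end{itemize}
Let $S$ be the finite set of all such rules. We write $\kappa_s$ and $\kappa_e$ for the kinds of a rule $s$ and a letter $e$.

The two \emph{halves} $\{1,2,3\}$ and $\{4,5,6\}$ are copies of one machine. Its first type emits copies of $w$, its middle type performs moves, and its last type accepts only the label $1$.

A \emph{cell} is a triple $(j,i,h)$ consisting of a kind and a \emph{height} $h\in\Z$. A rule placed at height $h$ sends an output $e$ with shift $d$ to the cell $(\kappa_e,h+d)$. The table gives two facts.
\begin{itemize}
\item[(L)] A rule sending a negative letter to $(j,i,h)$ lies in the cell $(1,i-1,h)$ if $j=1$. Otherwise it lies in $(j-1,i,h-1)$ or, only when $j\in\{2,5\}$, in $(j,i,h-1)$.
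\item[(R)] A rule sending a positive letter to $(j,i,h)$ lies in the cell $(6,i-1,h)$ if $j=6$. Otherwise it lies in $(j+1,i-1,h+1)$ or, only when $j\in\{2,5\}$, in $(j,i-1,h+1)$.
\end{itemize}

\medskip\noindent{\bf One word for all the rules.}
Let $K=\fgr(\{t\}\cup C\cup S\cup E)$, where $t$ is a new symbol, and let $U=\fgr(S\cup E)\leq K$. Define a homomorphism $\chi:U\to\Z$ by sending each rule to $0$ and each letter to its sign $\pm1$. Let $\cF$ be the free group on the \emph{tokens} $[g]$, $g\in K$. The group $K$ acts on $\cF$ by $g\cdot[g']=[gg']$. Fix an order on $S$ and put
$$
P^-=\prod_{r\in S}[r^{-1}x_r],\qquad P^+=\prod_{r\in S}[r^{-1}y_r],\qquad P=P^-P^+.
$$
Let $e$ be a letter of sign $\pm$. For each rule $s$ with input $e$, write $s\cdot P^{\pm}=J_s[e]J'_s$. Taking products over these rules, define
$$
O_e=\Big(\prod J_s\Big)\,[e]\,\Big(\prod J'_s\Big).
$$
This positive word contains each such $s\cdot P^\pm$ as a subsequence. Each of its tokens $[g]$ has $g\in U$ and $\chi(g)=\chi(e)$. The only one with $g\in E$ is $[e]$, which occurs once.

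If the rule $s$ has first and second outputs $e,e'$ with shifts $d,d'$, put
$$
Q_s=(\kappa_ss)^{-1}\cdot\big((t^{d}\kappa_e\cdot O_e)\,(t^{d'}\kappa_{e'}\cdot O_{e'})\big),\qquad\text{and let}\qquad Q=\prod_{s\in S}Q_s .
$$
We call $\gamma\cdot(Q^{-1}P)$ the \emph{tile} at $\gamma\in K$. It \emph{demands} the tokens of $\gamma\cdot P$ and \emph{offers} those of $\gamma\cdot Q$. The tile at $t^h\kappa_ss$ will play the role of the rule $s$ at height $h$. The next lemma shows that no other way of placing tiles can produce a false solution.

\begin{lemma}\label{core}
Suppose that $u\neq1$ in $G_0$, and let $g_*\in K$. No product of conjugates of tokens and of tiles, involving at least one tile, becomes trivial when $[g_*]$ is set equal to $1$.
\end{lemma}
\begin{proof}
Suppose that such a product exists. From now on, ``tile'' means one of its tiles. By exponent sums, every demanded token other than $[g_*]$ is offered by some tile.

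\emph{Step 1: a forest.} Call the cosets $gU$ \emph{lines} and the cosets $g\langle t\rangle$ \emph{frames}. Form a graph on the lines and frames, with an edge $(g,\kappa)\in K\times C$ joining $g\langle t\rangle$ to $g\kappa U$. A closed path without backtracking would give a relation
$$
\kappa_1u_1\kappa_2^{-1}t^{m_1}\kappa_3u_2\kappa_4^{-1}t^{m_2}\cdots=1\qquad(u_l\in U)
$$
in which none of the $\kappa_l^{\pm1}$ cancel. This is impossible in $K$, so the graph is a forest.

The tile at $\gamma$, and all its demands, lie on the line $\gamma U$. Put $g=\gamma(\kappa_ss)^{-1}$. Then $\gamma U=g\kappa_sU$, and the offers in $\gamma\cdot Q_s$ lie on lines $gt^d\kappa_eU$. Outputs of shift $0$ change colour, so $(d,\kappa_e)\neq(0,\kappa_s)$. Hence these offers lie at distance exactly two from $\gamma U$, through the frame $g\langle t\rangle$.

Take a component that contains the line of a tile. Root it at $g_*U$ if possible, and otherwise at any line. Let $L$ be a line in it that carries a tile and is farthest from the root. If $L$ were the root, there would be no offers on $L$, although a tile has at least two different demands. So the path from $L$ to the root begins $L,\Phi,L_*$, for a frame $\Phi$ and a line $L_*$.

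Translating everything by an element of $K$, we may assume that $\Phi=\langle t\rangle$. The lines adjacent to $\Phi$ are the $t^h\kappa U$, and we identify them with the cells $(\kappa,h)$. Call the cells other than $L_*=(j_*,i_*,h_*)$ \emph{outer}. They include $L$, and none of them contains $g_*$.

Suppose that $\gamma\cdot Q_s$ makes an offer on an outer cell. If it did so through a frame other than $\Phi$, the line $\gamma U$ would be farther from the root than $L$. Hence $\gamma=t^h\kappa_ss$ for some $h$. We call such a tile \emph{aligned}. Its position determines $s$ and $h$, so only its block $Q_s$ makes offers on outer cells. These offers are contained in the words $t^{h+d}\kappa_e\cdot O_e$, for the two outputs $e$ of $s$ and their shifts $d$.

Call a cell \emph{occupied} if it carries a tile, aligned or not. On an occupied outer cell $t^h\kappa U$, measure a token $[t^h\kappa g]$ by $\chi(g)$. The demands of a tile take two values that differ by $2$, whereas every offer has value $-1$ or $+1$. So offers of both values exist. Thus every occupied outer cell has a \emph{left parent} and a \emph{right parent}: aligned tiles whose cells are described by (L) and (R), respectively.

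\emph{Step 2: an empty half.} Let $I$ be the half that does not contain $j_*$. All cells with type in $I$ are outer. We show that none is occupied.

Otherwise, passing to a suitable parent gives an aligned tile with type in $I$. Choose one of least height. By (L), its type is $1$ or $4$.

Call a letter \emph{inner} if its type is in $I$, excluding the negative letters of types $1,4$ and the positive letters of types $3,6$. Only rules with type in $I$ have inner inputs or outputs, and each has as many inner inputs as inner outputs. Set every token equal to $1$ except the tokens $[t^h\kappa_ee]$ with $e$ inner.

Consider an aligned tile for a rule $s$ with type in $I$. The element $sr^{-1}x_r$ or $sr^{-1}y_r$ lies in $E$ only if $r=s$. So this tile becomes
$$
(\text{inner outputs of }s)^{-1}(\text{inner inputs of }s),
$$
at the appropriate heights, and this has total exponent sum zero. Every other tile, and every token, becomes a positive word. The total exponent sum of the product is zero, so all these positive words are empty.

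Now send the token of an inner letter with sign $\pm$ and label $\lambda$ to $\theta(\lambda)^{\pm1}$. An aligned tile of type $2$ or $5$ in $I$ goes to $\theta\big((\beta'\alpha'^{-1})^{-1}\alpha^{-1}\beta\big)$, which is $1$ because $\alpha\beta'=\beta\alpha'$ in $G$. One of type $3$ or $6$ goes to $1$, and one of type $1$ or $4$ goes to $\theta(w)$. Since $\theta(w)$ is central, we obtain $\theta(w)^m=1$ with $m\geq1$. This is a contradiction.

\emph{Step 3: the other half.} Suppose first that $j_*\geq4$, so that every occupied cell has type at least $4$. Either $L$ or the cell of its right parent has colour different from $i_*$. Among the occupied cells of that colour, all of which are outer, choose one of least height. By (L), its left parent has the same colour and smaller height, a contradiction.

Suppose instead that $j_*\leq3$, so that every occupied cell has type at most $3$. Either $L$ or the cell of its left parent satisfies $i+h\not\equiv i_*+h_*\pmod 2$. Among the occupied cells with this property, all of which are outer, choose one of greatest height. By (R), its right parent has the same property and greater height, again a contradiction.
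\end{proof}

\noindent{\bf The four pairs.}
In $F$, put $\zeta=a^{-3}$, $c=b\zeta b^{-1}\zeta^{-1}$ and $\hat c=c\zeta c\zeta^{-1}=b\zeta^2b^{-1}\zeta^{-2}$. The three fixed pairs are
$$
\pi_1=(a,a),\qquad \pi_2=(b,b),\qquad \pi_3=(\zeta b^{-1}\zeta^2,\ \zeta^2b^{-1}\zeta).
$$
Direct multiplication gives
\begin{equation}\label{steps}
\begin{array}{ll}
\pi_2\pi_1^3\pi_3\pi_1^5=(a^{-1},ca^{-1}),\qquad & \pi_1^3\pi_3\pi_1^6=(b^{-1},b^{-1}c),\\[3pt]
\pi_2\pi_3\pi_1^9=(c,\hat c), & \pi_2\pi_1^3\pi_3\pi_1^3\,\pi_2\pi_1^3\pi_3\pi_1^9=(1,\hat c).
\end{array}
\end{equation}
For $i=1,2$ let
$$
\eta_i=a^i\,b\,\Big(\prod_{r=10i+1}^{10i+9}a\,b^{(-1)^rr}\Big)\,a\,b\,a^{-i}.
$$
These words freely generate a subgroup $K'$ of $F$, as we verify before Lemma~\ref{overlap}. We identify $K$ with a subgroup of $K'$ by sending its $l$th generator to $\eta_1^l\eta_2\eta_1^{-l}$. Define $\iota:\cF\to F$ by $\iota([g])=gcg^{-1}$, so that $\iota(g\cdot M)=g\,\iota(M)\,g^{-1}$. Let
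$$
D=\{(\kappa_ss)^{-1}t^d\kappa_{s'}s' \mid s,s'\in S,\ d\in\{0,1\}\},
$$
and let $\Omega$ be the unreduced word $\prod_{g\in D}gg^{-1}$. If $Q=[g_1]\cdots[g_N]$, the \emph{tour} is the word
$$
\Omega\ g_1cg_1^{-1}\ \Omega\ g_2cg_2^{-1}\ \Omega\cdots\Omega\ g_Ncg_N^{-1}\ \Omega .
$$
Here elements of $K$ are spelled in $\eta_1^{\pm1},\eta_2^{\pm1}$ and then in $a^{\pm1},b^{\pm1}$, with no cancellation, and $c$ is treated as one symbol. Obtain $\hat Q$ from the tour by the simultaneous substitution
$$
a^{-1}\mapsto ca^{-1},\qquad b^{-1}\mapsto b^{-1}c,\qquad c\mapsto\hat c,
$$
which fixes $a$ and $b$. The fourth pair is
$$
\pi_4=\big(\iota(P)^{-1},\ \hat Q^{-1}\big).
$$
It is computable from $u$.

\begin{lemma}\label{yes}
If $u=1$ in $G_0$, then $(1,1)$ is a product of $\pi_1,\ldots,\pi_4$ in which all four pairs occur.
\end{lemma}
\begin{proof}
Let $\cM$ be the set of $M\in\cF$ such that $(\iota(M),1)$ is a product in which all four pairs occur. Read the tour symbol by symbol, using $\pi_1$, $\pi_2$ and (\ref{steps}), and then multiply by $\pi_4$. The second component becomes $1$. In the first component we may keep or drop each $c$, so we obtain $\iota(Q'P^{-1})$ for any chosen subsequence $Q'$ of $Q$.

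For $M\in\cM$ and $g\in D$, we may also insert $(\iota(M),1)$ between $g$ and $g^{-1}$ in a copy of $\Omega$. This inserts $g\cdot M$ at the corresponding place in $Q'$. Hence, if $Q'Q''$ is a subsequence of $Q$ with $Q'$ nonempty, then
\begin{equation}\label{closure}
(g\cdot M)\,Q'\,(g'\cdot M')\,Q''P^{-1}\in\cM\qquad\text{for } g,g'\in D,\ M,M'\in\cM\cup\{1\}.
\end{equation}

Take the data of Lemma~\ref{moves} and put $n=2p+4$. Let $j_1,\ldots,j_n$ be the sequence of types $1,2,\ldots,2,3,4,5,\ldots,5,6$, with $p$ copies each of $2$ and $5$. For $i\in\Z/q$ and $1\leq h\leq n$, let $s(i,h)$ be the rule of kind $(j_h,i\bmod2)$ with $j'=j_{h-1}$ and $j''=j_{h+1}$, where these are defined. For $2\leq h\leq p+1$, both $s(i,h)$ and $s(i,h+p+2)$ have the labels
$$
\begin{array}{ll}
\alpha=\omega_h(2i+h), & \beta'=\omega_h(2i+h+1),\\
\beta=\omega_{h+1}(2i+h),\qquad & \alpha'=\omega_{h+1}(2i+h+1).
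\end{array}
$$
The labels of the other rules are determined by their types.

The first output of $s(i,h)$ is then the positive input of $s(i+1,h-1)$, or the negative input of $s(i+1,1)$ if $h=1$. Its second output is the negative input of $s(i,h+1)$, or the positive input of $s(i+1,n)$ if $h=n$.

For $s=s(i,h)$ put $\gamma_{i,h}=t^h\kappa_ss$ and $P^\pm_{i,h}=\gamma_{i,h}\cdot P^\pm$. Use the conventions $P^+_{i+1,0}=P^-_{i+1,1}$ and $P^-_{i,n+1}=P^+_{i+1,n}$. By the definition of the words $O_e$, the word $P^+_{i+1,h-1}P^-_{i,h+1}$ is a subsequence of $\gamma_{i,h}\cdot Q$.

For $i=q-1,\ldots,0$, and for each such $i$ for $h=n,\ldots,1$, define
$$
N_{i,h}=N'\;P^+_{i+1,h-1}\;N''\;P^-_{i,h+1}\;(P^-_{i,h}P^+_{i,h})^{-1}.
$$
Here $N'=N_{i+1,1}$ if $h=1$ and $i<q-1$, and $N''=N_{i,h+1}$ if $h<n$; in all other cases they are $1$. The elements $\gamma_{i,1}^{-1}\gamma_{i+1,1}$ and $\gamma_{i,h}^{-1}\gamma_{i,h+1}$ lie in $D$. So (\ref{closure}) shows inductively that $\gamma_{i,h}^{-1}\cdot N_{i,h}\in\cM$.

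Downward induction on $h$ gives
$$
N_{i,h}=N'\;P^+_{i+1,h-1}P^+_{i+1,h}\cdots P^+_{i+1,n}\;\big(P^-_{i,h}P^+_{i,h}P^+_{i,h+1}\cdots P^+_{i,n}\big)^{-1}.
$$
With $X_i=P^-_{i,1}P^+_{i,1}\cdots P^+_{i,n}$, this says that $N_{i,1}=N'X_{i+1}X_i^{-1}$. Therefore $N_{0,1}=X_qX_0^{-1}=1$, and $1\in\cM$.
\end{proof}

For the converse we must recover tokens from an arbitrary product of the pairs. We allow one additional pair, which is needed for matrices in Section~\ref{apps}.

Let $\varphi$ be the automorphism of $F$ that fixes $a$ and sends $b$ to $a^{-4}b^{-1}a^{-6}$. Its inverse sends $b$ to $a^{-6}b^{-1}a^{-4}$. Define an automorphism of $F\times F$ by
$$
\sigma(x,y)=\big(a\varphi(y)a^{-1},\ \varphi^{-1}(x)\big).
$$
Then $\sigma(\pi_1)=\pi_1$, $\sigma(\pi_2)=\pi_3\pi_1^{-1}$, and $\sigma^2$ is conjugation by $\pi_1$.

Let $H=\langle a,b\mid c\rangle$. The element $\zeta$ is central of infinite order in $H$, and $\bar H=H/\langle\zeta\rangle=\langle a,b\mid a^3\rangle$. Let $T$ be the Bass--Serre tree of $\bar H$. Its vertices are the cosets $g\langle a\rangle$, and for each $g\in\bar H$ it has an edge $g$ directed from $g\langle a\rangle$ to $gb\langle a\rangle$. The group $\bar H$ acts freely on the edges. A word read from an element of $\bar H$ traces a path in $T$, crossing one edge forwards for each $b$ and one backwards for each $b^{-1}$.

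Both $a\varphi(\cdot)a^{-1}$ and $\varphi^{-1}$ induce automorphisms of $H$. On $\bar H$ they induce the same automorphism $\psi$, given by $a\mapsto a$ and $b\mapsto b^{-1}a^{-1}$. It acts on $T$ by $g\langle a\rangle\mapsto\psi(g)\langle a\rangle$, reversing the direction of every edge, and $\psi^2$ acts as $a$.

In a reduced word in $\eta_1^{\pm1},\eta_2^{\pm1}$, successive $b$-letters of opposite sign are separated by a power of $a$ that is nontrivial in $\bar H$. Such a word therefore traces a geodesic. It follows that $K'$ is free on $\eta_1,\eta_2$ and embeds in $\bar H$, and that $K'\times\langle\zeta\rangle$ embeds in $H$.

Let $Y_0$ be the union of these geodesics from $\langle a\rangle$. It is a subdivided copy of the Cayley tree of $K'$, with branch vertices $k\langle a\rangle$ for $k\in K'$. Let $Y$ consist of $Y_0$ and all edges that meet it. Call the edges $k\in K'$ \emph{marked}. They lie in $Y$ but not in $Y_0$, because the edges of $Y_0$ at $k\langle a\rangle$ are $ka$, $ka^2$, $kab^{-1}$ and $ka^2b^{-1}$.

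Call a subtree \emph{foreign} if it is of the form $\gamma Y$ with $\gamma\in\bar H\setminus K'$, or of the form $\gamma\psi(Y)$ with $\gamma\in\bar H$.

\begin{lemma}\label{overlap}
The foreign subtrees through a given vertex $o$ contain between them at most one marked edge.
\end{lemma}
\begin{proof}
A \emph{run} of a geodesic is a maximal block of edges crossed in the same direction. The path of $\eta_i$ has a run of length one at each end, and between them nine \emph{long} runs, of lengths $10i+1,\ldots,10i+9$. At a junction between two such paths, the runs have length at most two. Hence, if a geodesic in $Y_0$ has two consecutive interior runs of lengths $r$ and $r+1$ with $r\geq11$, they are the corresponding runs of a $K'$-translate of the path of $\eta_1$ or $\eta_2$, read forwards. In particular, the direction of the first is given by $(-1)^r$.

Suppose that foreign subtrees through $o$ contain marked edges $k\neq k'$. The geodesic from $k\langle a\rangle$ to $k'\langle a\rangle$ is covered by an initial segment in one subtree and a final segment in the other. It contains a $K'$-translate of the path of some $\eta_i$. So one of the subtrees, $\gamma Y$ or $\gamma\psi(Y)$, contains four consecutive long runs of that path.

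After removing its two end edges, this segment lies in $\gamma Y_0$ or $\gamma\psi(Y_0)$. Pull it back to $Y_0$ and apply the first paragraph to its two middle runs. The case $\gamma\psi(Y)$ is impossible, since $\psi$ reverses directions. In the other case, $\gamma^{-1}$ moves an edge to one of its $K'$-translates. Thus $\gamma\in K'$, a contradiction.
\end{proof}

\begin{lemma}\label{no}
Suppose that $u\neq1$ in $G_0$. If a product of $\pi_1^{\pm1}$, $\pi_2$, $\sigma(\pi_2)$, $\pi_4$ and $\sigma(\pi_4)$ equals $(1,1)$, then all its factors are $\pi_1^{\pm1}$.
\end{lemma}
\begin{proof}
Let the factors be $(u_l,v_l)$, and call $\gamma_l=u_1\cdots u_{l-1}$ the \emph{position} of the $l$th factor. Since both components of the product are $1$,
\begin{equation}\label{conj}
\prod_l\gamma_l\,(v_lu_l^{-1})\,\gamma_l^{-1}=1 .
\end{equation}
The element $v_lu_l^{-1}$ is trivial for $\pi_1^{\pm1}$ and $\pi_2$. For $\sigma(\pi_2)$ it is $\zeta^2b^{-1}\zeta^{-1}b\zeta^{-1}$, a conjugate of $c$. Call the factors $\pi_4$ and $\sigma(\pi_4)$ \emph{large}. Both components of a large factor are trivial in $H$.

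Suppose that there are no large factors. In the free nilpotent group of class two on $a,b$, the element $c$ is central of infinite order. So (\ref{conj}) shows that $\sigma(\pi_2)$ does not occur, and the exponent sum of $b$ then excludes $\pi_2$. It remains to derive a contradiction when there is a large factor.

The words $\hat Q$ and $\iota(P)$, read from $1$, trace closed paths in $Y$. The components of $\sigma(\pi_4)$ trace paths in $\psi(Y)$. To a large factor at position $\gamma$ we assign the subtree $\gamma Y$ or $\gamma\psi(Y)$ accordingly.

Root $T$ anywhere, and call the vertex of a subtree nearest to the root its \emph{top}. Choose an assigned subtree whose top $o$ is farthest from the root. If another assigned subtree meets it, both tops lie on the geodesic from the root to a common vertex. That subtree therefore contains $o$.

Applying $\sigma$ to the whole product, and writing $\sigma^2(\pi)=\pi_1\pi\pi_1^{-1}$, gives a product of the same form. The assigned subtrees are replaced by their images under $\psi$. We may thus assume that the chosen subtree belongs to a factor $\pi_4$. Conjugating (\ref{conj}) translates all positions, so we may assume that this factor has position $1$.

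Call a factor $\pi_4$ \emph{native} if its position in $H$ has the form $k\zeta^m$ with $k\in K'$. The subtrees of all other large factors are foreign, and those that meet $Y$ contain $o$. Translate once more, by the position of a native factor with least $m$. This preserves $Y$, and now every native factor has $m\geq0$ and one has position $1$. By Lemma~\ref{overlap}, there is $g_*\in K$ such that no assigned foreign subtree contains a marked edge in $K\setminus\{g_*\}$.

In the Cayley graph of $H$, give the label $[k]$ to the $b$-edge starting at $k\zeta^m$, for each $k\in K\setminus\{g_*\}$ and each $m\leq0$. Leave all other edges unlabelled. For $x\in F$ trivial in $H$, let $R_\gamma(x)\in\cF$ be the product of the labels along the loop $x$ at $\gamma$, inverting a label when its edge is crossed backwards. Each $R_\gamma$ is a homomorphism, and $R_1(\gamma x\gamma^{-1})$ is conjugate to $R_\gamma(x)$.

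The loop $c$ at $\gamma$ crosses the $b$-edge at $\gamma$ forwards and the one at $\gamma\zeta$ backwards. Hence
\begin{equation}\label{readc}
R_\gamma(c)=[\gamma]\ \text{ if }\gamma\in K\setminus\{g_*\},\qquad R_\gamma(c)=1\ \text{ otherwise.}
\end{equation}
Apply $R_1$ to (\ref{conj}). Each $\sigma(\pi_2)$ contributes $1$ or a conjugate of a token. A large factor that is not native contributes $1$, since its loop meets no labelled edge.

Consider a native factor at $\gamma=k\zeta^m$, for which $v_lu_l^{-1}=\hat Q^{-1}\iota(P)$. The words $\eta_i^{\pm1}$ cross only edges of $Y_0$, so they read no labels. The copy of $c$ inserted after a letter $b^{-1}$ crosses the same edge of $T$ as that letter. A letter $a^{-1}$ of $\eta_i^{\pm1}$ is read either at a vertex of $Y_0$ that is not a branch vertex, or from an element of $K'a\cup K'a^2$ in $\bar H$. So the copy of $c$ inserted before it crosses an unmarked edge.

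Only the copies of $\hat c$ and the copies of $c$ in $\iota(P)$ remain. The copy of $\hat c$ belonging to a token $[g]$ of $Q$ reads $R_{\gamma g}(c)R_{\gamma g\zeta}(c)$, and the second factor is $1$ because $m\geq0$. By (\ref{readc}), $R_\gamma(\hat Q^{-1}\iota(P))$ is the tile at $\gamma$ with $[g_*]$ deleted if $\gamma\in K$, and is $1$ otherwise.

The factor at position $1$ contributes a tile. We have therefore obtained a product that is forbidden by Lemma~\ref{core}.
\end{proof}

The next lemma supplies the matching algorithm. A subset of a group is \emph{rational} if it is the image of a regular language over the generators and their inverses.

\begin{lemma}\label{dec}
Let $F_3$ be a free group of rank three. Given homomorphisms $f_1,f_2:F_3\to F$ and a rational set $\mathcal R\subseteq F_3$ disjoint from the commutator subgroup, it is decidable whether $\mathcal R$ meets $\ker f_1\cap\ker f_2$.
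\end{lemma}
\begin{proof}
Nielsen reduction \cite[Section~I.2]{LS77} computes a basis $z_1,z_2,z_3$ of $F_3$ and a number $r$ such that $f_1$ sends $z_1,\ldots,z_r$ to a free basis of its image, and sends the other basis elements to $1$. If $r=3$, the answer is no.

Suppose that $r=2$ and $f_2(z_3)\neq1$. An element $x\in\ker f_1$ is a product of conjugates of $z_3^{\pm1}$, say with total exponent $m$. The lower central series $\Gamma_1\supseteq\Gamma_2\supseteq\cdots$ of $F$ has trivial intersection and torsion-free factors. Choose $l$ with $f_2(z_3)\in\Gamma_l\setminus\Gamma_{l+1}$. Then $f_2(x)\equiv f_2(z_3)^m$ modulo $\Gamma_{l+1}$, so $f_2(x)=1$ forces $m=0$. In that case $x$ lies in the commutator subgroup, and the answer is again no.

For the remaining cases, recall that the words of a regular language that a given homomorphism into $F$ sends to $1$ form an effectively context-free language. If $r=2$ and $f_2(z_3)=1$, then $\ker f_1\subseteq\ker f_2$, and we test this language for $f_1$ for emptiness. If $r\leq1$, we form the language for $f_2$. The condition $f_1(x)=1$ is then a linear equation in the numbers of occurrences of the letters. By Parikh's theorem \cite{Pa66}, the vectors of these numbers form an effectively semilinear set, so we can decide whether one satisfies the equation.
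\end{proof}

\begin{theorem}\label{main}
ICP$(m)$ is decidable for $m\leq3$ and undecidable for $m\geq4$. It is undecidable even for instances of four pairs that include the fixed pairs $\pi_1$, $\pi_2$ and $\pi_3$.
\end{theorem}
\begin{proof}
If $u=1$ in $G_0$, the instance $\{\pi_1,\ldots,\pi_4\}$ has a solution by Lemma~\ref{yes}. If $u\neq1$, it has none by Lemma~\ref{no}, since $\pi_3=\sigma(\pi_2)\pi_1$ and $\pi_1$ has infinite order.

Three pairs, not necessarily distinct, define two homomorphisms $F_3\to F$. The nonempty positive words form a rational subset of $F_3$ that avoids the commutator subgroup, so Lemma~\ref{dec} applies.
\end{proof}

\section{Applications of ICP}\label{apps}

A finitely generated subsemigroup of a group is a group exactly when some product involving every generator equals $1$. Indeed, the cyclic permutations of such a product provide inverses for the generators. Conversely, in a group the product of all the generators has an inverse.

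\begin{theorem}
The Group Problem for subsemigroups of $F\times F$ is decidable for three generators and undecidable for four.
\end{theorem}
\begin{proof}
The positive words that involve all three generators form a rational set, so Lemma~\ref{dec} applies. By Lemmas~\ref{yes} and~\ref{no}, the pairs $\pi_1,\ldots,\pi_4$ generate a group exactly when $u=1$ in $G_0$.
\end{proof}

For matrices, the symmetry $\sigma$ allows us to save a generator.

\begin{theorem}\label{three}
There are fixed matrices $A,B\in\textup{SL}(4,\Z)$ for which it is undecidable, given $Z\in\textup{SL}(4,\Z)$, whether the semigroup generated by $A,B,Z$ contains the identity matrix. It is also undecidable whether this semigroup is a group.
\end{theorem}
\begin{proof}
We use the faithful representation $\rho$ of $F$ given by
$$
\rho(a)=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad \rho(b)=\begin{pmatrix}1&0\\2&1\end{pmatrix},
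$$
see \cite{LS77}. Embed $F\times F$ in $\textup{SL}(4,\Z)$ by $\varrho(x,y)=\rho(x)\oplus\rho(\varphi(y))$, and put
$$
A=\begin{pmatrix}0&\rho(a)\\ I_2&0\end{pmatrix},\qquad B=\varrho(\pi_2),\qquad Z=\varrho(\pi_4).
$$
Then $\det A=1$, $A^2=\varrho(\pi_1)$, and $A\varrho(\pi)A^{-1}=\varrho(\sigma(\pi))$ for every pair $\pi$. In particular $ABA=\varrho(\pi_3)$. If $u=1$ in $G_0$, Lemma~\ref{yes} thus gives a product equal to $I_4$ that involves all three matrices.

Conversely, a product equal to $I_4$ is block diagonal, so it contains an even number of factors $A$. Pair them off in order, and use
$$
AX_1\cdots X_mA=(AX_1A^{-1})\cdots(AX_mA^{-1})A^2\qquad(X_l\in\{B,Z\}).
$$
This expresses $(1,1)$ as a product of $\pi_1,\pi_2,\sigma(\pi_2),\pi_4,\sigma(\pi_4)$. Since $\pi_1$ has infinite order, Lemma~\ref{no} gives $u=1$.
\end{proof}

Three generators are optimal in the group generated by $\varrho(F\times F)$ and $A$. To see this, take two of its elements. If both are block diagonal, Theorem~\ref{main} applies. Otherwise, their block diagonal products correspond to closed directed walks at one vertex of a connected graph with two vertices and four edges. The fundamental group of this graph is $F_3$. The nonempty closed directed walks form a rational subset of it and are nonzero in homology, so Lemma~\ref{dec} applies.

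The other applications in \cite{BP10} improve in the same way.

\begin{corollary}
It is undecidable whether the semigroup generated by three matrices in $\textup{SL}(4,\Z)$ contains a diagonal matrix. The Identity and Group Problems are undecidable for four rational rotations of the $3$-sphere.
\end{corollary}
\begin{proof}
The group $\rho(F)$ is torsion-free, so its only diagonal matrix is $I_2$. Hence $I_4$ is the only diagonal matrix that can be a product of $A,B,Z$.

The unit quaternions $(3+4\mathbf i)/5$ and $(3+4\mathbf j)/5$ generate a free group \cite{BP08}. A pair $(x,y)$ of its elements acts on the $3$-sphere by $\xi\mapsto x\xi y^{-1}$. This action of $F\times F$ is faithful, because the free group does not contain $-1$.
\end{proof}

For a single matrix, the Identity Problem asks whether it has finite order, which is decidable. The number of generators in our last theorem is therefore the least possible.

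\begin{theorem}\label{two}
For some fixed $d$, the Identity Problem and the Group Problem are undecidable for two matrices in $\textup{SL}(d,\Z)$.
\end{theorem}
\begin{proof}
The notation in this proof is independent of Section~2, apart from $G_0$, $u$ and Lemma~\ref{central}.

In the presentation of $G_0$, replace each generator by a product of two new involutions. This amalgamates $G_0$ with dihedral groups along cyclic subgroups, so $G_0$ embeds in the resulting group. Add a free factor $\langle s_0\rangle$ of order two, and call the result $G_1$. It is the quotient, by a finite set $R$ of relators, of a free product $V_0$ of groups $\langle s_i\rangle$ of order two. The group $V=V_0*\langle\tau\rangle$ is finitely generated and virtually free, so it embeds in $\textup{SL}(d_0,\Z)$ for some $d_0$.

Let $m_1,\ldots,m_q\in V\times V$ be the involutions $(s_i,s_i)$ and $(rs_ir^{-1},s_i)$, $r\in R$, and let $M$ be the group they generate. The elements $x$ with $(x,1)\in M$ form a normal subgroup of $V_0$, modulo which every $r\in R$ is central. Regard $u$ as an element of $V_0$, and put
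$$
v=(us_0u^{-1}s_0)^2,\qquad g=(v,1),\qquad \delta=(\tau,\tau),\qquad \delta'=g^{-1}\delta^{-1}g .
$$
If $u=1$ in $G_0$, then $g$ is the square of an element of $M$. So $g$ and $g^{-1}$ are nonempty words in which each $m_l$ occurs an even number of times. If $u\neq1$, then $v$ has infinite order in $G_1$.

Put $n=2^{2q+6}$, $d_l=n/4+2^l$ and $d'_l=3n/4+2^{q+l}$ for $1\leq l\leq q$. The differences of distinct elements among these $2q$ numbers are pairwise distinct modulo $n$. Let $\beta\in(V\times V)^{\Z/n}$ have the entry $m_l$ at $d_l$ and at $d'_l$, the entry $\delta$ at $0$, the entry $\delta'$ at $n/2$, and $1$ elsewhere. Let $\beta_x$ be $\beta$ with all entries moved forwards by $x$. We claim that some product of the $\beta_x$ equals $1$ exactly when $u=1$.

Suppose that $u\neq1$, and take $\theta$ and $w$ from Lemma~\ref{central}. The two components of each $m_l$, and those of $\delta$, have equal images under $\theta$. The images of the components of $\delta'$ differ by the central element $\theta(w)$, which has infinite order. In any product of the $\beta_x$, some coordinate involves $\delta'$, and that coordinate is therefore nontrivial.

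Suppose that $u=1$. Obtain $X_x$ from the word for $g^{-1}$ by replacing each $m_l$ by $\beta_{x-d_l}$. Obtain $X'_x$ from the word for $g$ by replacing each $m_l$ by $\beta_{x-d'_l}$. Their coordinates at $x$ are $g^{-1}$ and $g$, respectively. Any other coordinate that receives an involution is near $x$ or $x+n/2$. It receives that one involution an even number of times and nothing else, so it is trivial. The remaining entries of $X_x$ are powers of $\delta$ at the positions $x-d_l$ and equal powers of $\delta'$ at $x-d_l+n/2$. The same holds for $X'_x$, with $d'_l$ in place of $d_l$.

Consider coordinate $0$ of $\prod_{x=0}^{n-1}X_xX'_{x+n/2}$. It receives $g^{-1}$ at $x=0$, all its copies of $\delta$ for $x$ near $n/4$, then $g$ at $x=n/2$, and all its copies of $\delta'$ for $x$ near $3n/4$. So it equals $g^{-1}\delta^Ng\,\delta'^N=1$ for some $N$. Every other coordinate is a cyclic permutation of this product. This proves the claim.

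Represent $\beta$ by a block diagonal matrix with $n$ blocks of size $2d_0$. Let $W$ be the block permutation matrix of order $n$ with $W^x\beta W^{-x}=\beta_x$, and let $J=\rho(a)$. Our two matrices are
$$
W\oplus J\qquad\text{and}\qquad \beta\oplus J^{-n},
$$
of dimension $d=2d_0n+2$. A product of them that equals the identity must use both, and it yields a trivial product of the $\beta_x$.

Conversely, after conjugation, a trivial product of $L$ elements $\beta_x$ can be written as $\beta W^{e_1}\cdots\beta W^{e_L}$, where $0\leq e_l<n$ and $n$ divides $\sum e_l$. Append factors $W^n$ until the total exponent of $W$ is $nL$. The corresponding product of our two matrices is the identity.
\end{proof}

\section{Conclusion}

We have shown that four is the least number of pairs for which the Identity Correspondence Problem is undecidable, and that the same holds for the associated Group Problem. For integer matrices, three generators suffice in dimension four and two suffice in some fixed dimension. We have not settled the case of two matrices in $\textup{SL}(4,\Z)$. The remark after Theorem~\ref{three} shows that an undecidability proof for that case would have to leave the group used here.

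\end{document}
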